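\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\aut}{aut}
\numberwithin{equation}{section}

\begin{document}
\title{Isomorphisms between random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random graph, graph isomorphism, second moment method}
\subjclass[2020]{05C80, 05C60, 60C05}

\begin{abstract}
Take two independent $G(N,1/2)$ graphs. Chatterjee and Diaconis proved that the size of their largest common induced subgraph is concentrated on at most two explicit values near $4\log_2 N$. We give a short, self-contained proof. It rests on one inequality, valid for graphs of any two sizes, which bounds the second moment of the number of partial isomorphisms in terms of first moments. The same inequality gives their threshold for the appearance of $G(n,1/2)$ as an induced subgraph of $G(N,1/2)$, and shows that the two values cannot be reduced to one.
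\end{abstract}

\maketitle

\section{Introduction}
Two questions lie behind this paper. The first is how much two unrelated random graphs have in common. On countably many vertices they are almost surely isomorphic. On $N$ vertices they share only a piece of logarithmic size, and Chatterjee and Diaconis \cite{cd} determined that size to within one vertex.

\begin{thm}[\cite{cd}]\label{thm1}
Write $L_N$ for the largest number of vertices in a graph that occurs as an induced subgraph of each of two independent $G(N,1/2)$ graphs. Put
\[
x_N := 4\log_2 N-2\log_2\log_2 N-2\log_2(4/e)+1, \qquad \ve_N := (4\log_2 N)^{-1/2}.
\]
Then $\pp(L_N\in\{\lfloor x_N-\ve_N\rfloor, \lfloor x_N+\ve_N\rfloor\})\to 1$ as $N\to\infty$.
\end{thm}

Our purpose is to give a short proof of this theorem. The two values coincide unless $x_N$ is near an integer, and it was left open in \cite{cd} whether one value always suffices. The proof shows that it does not (Remark \ref{twopoint}).

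The second question is when a small random graph occurs in its entirety inside a large one. Write $P(n,N)$ for the chance that a $G(n,1/2)$ graph is isomorphic to an induced subgraph of an independent $G(N,1/2)$ graph. The answer, also from \cite{cd}, needs no further second moment calculation here.

\begin{thm}[\cite{cd}]\label{thm2}
Put $y_N := 2\log_2 N+1$. As $N\to\infty$, the probability $P(n,N)$ tends to $1$ for $n=\lfloor y_N-\ve_N\rfloor$, and to $0$ for $n=\lfloor y_N+\ve_N\rfloor+1$.
\end{thm}

We know of three earlier proofs of two-point concentration for $L_N$. All use the second moment method, as ours does, and the work lies in controlling two overlapping partial isomorphisms. Chatterjee and Diaconis count pairs of ordered tuples. They prove an estimate for permutations that preserve part of a random graph, and then bound a double sum in three separate ranges. Surya, Warnke and Zhu \cite{swz} treat all constant edge probabilities. They count only common subgraphs from a pseudorandom class, in which every sufficiently large induced subgraph is asymmetric. Diamantidis, Konstantopoulos and Yuan \cite{dky} treat a range of edge probabilities by attaching an auxiliary graph to each pair of maps and classifying its components. The last two papers also obtain narrower windows. The hypergraph arguments of Lenoir \cite{lenoir} and of Diamantidis and Konstantopoulos \cite{dk} need edges of size at least three.

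The proof below is closest to those in \cite{cd} and \cite{swz}. Two observations shorten it. First, the symmetries of an overlap enter only through the \emph{expected} number of automorphisms of an unconditioned random graph, which is easily seen to be bounded. So we need no pseudorandom class, and no record of where two maps agree. Second, the resulting bound is a single sum involving the first moments for smaller subgraphs, and a comparison of geometric means handles all its terms at once. The formula for $x_N$ is used only at the very end, in one application of Stirling's formula.

Section \ref{sec2} proves Theorem \ref{thm1} and Section \ref{sec3} proves Theorem \ref{thm2}. Section \ref{sec4} collects some comments and questions.

\section{Isomorphic subgraphs}\label{sec2}
The model for results of this kind is the clique number of $G(N,1/2)$ \cite{be}, where cliques of a given size appear once their expected number is large. The new feature of the present problem is that two sets of $n$ vertices can be matched in $n!$ ways. These are really $n!$ different chances only because a typical graph has no symmetries, a fact due to Erd\H{o}s and R\'enyi \cite{er}. The form of it that we need is proved in Lemma \ref{autlmm}.

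As in \cite{lenoir}, we allow the two graphs to have different sizes. Let $\Gamma_1$ and $\Gamma_2$ be independent $G(M,1/2)$ and $G(N,1/2)$ graphs, and let $1\le n\le\min\{M,N\}$. Throughout, $A$ and $C$ are sets of $n$ vertices of $\Gamma_1$, and $B$ and $D$ are sets of $n$ vertices of $\Gamma_2$. Let $I(A,B)$ be the number of isomorphisms between the induced subgraphs $\Gamma_1[A]$ and $\Gamma_2[B]$, and let
\[
W := \sum_{A,B} I(A,B).
\]
The two graphs have a common induced subgraph on $n$ vertices exactly when $W>0$. For $0\le m\le n$, put
\[
\mu_m := m!\,2^{-\binom m2}, \qquad \lambda_m := \binom Mm\binom Nm\mu_m.
\]
Whatever $\Gamma_2$ may be, a given bijection from $A$ to $B$ is an isomorphism with probability $2^{-\binom n2}$. Hence
\begin{equation}\label{first}
\ee(I(A,B)\mid\Gamma_2)=\mu_n, \qquad \ee(W)=\lambda_n.
\end{equation}
Both theorems follow from the next statement.

\begin{prop}\label{mainprop}
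There are positive numbers $c_n\to1$, not depending on $M$ or $N$, such that for all $M,N\ge n$,
\[
\frac{\lambda_n}{c_n(1+\lambda_n)}\le \pp(W>0)\le\lambda_n.
\]
\end{prop}

We prepare for its proof with two lemmas. Let $\aut(H)$ be the number of automorphisms of a graph $H$, and let $a_m$ be its expected value when $H$ is $G(m,1/2)$, with $a_0=1$. The first lemma is classical. It is equivalent to P\'olya's asymptotic formula for the number of unlabeled graphs \cite[Chapter 9]{hp}, and we give the usual argument by counting moved vertices.

\begin{lmm}\label{autlmm}
As $m\to\infty$, $a_m\to1$. In particular, $K:=\sup_m a_m$ is finite.
\end{lmm}
\begin{proof}
Let $m\ge2$, and let $\pi$ be a permutation that moves exactly $k$ of the $m$ vertices. If $\pi(i)\ne i$ and $j\notin\{i,\pi(i)\}$, then $\pi$ moves the pair $\{i,j\}$. So it moves at least $k(m-2)/2$ pairs. For $\pi$ to be an automorphism, the edge indicators must be constant on each cycle of its action on pairs. These events are independent, and for a cycle of length $l\ge2$ the probability is $2^{1-l}\le2^{-l/2}$. Thus $\pi$ is an automorphism with probability at most $2^{-k(m-2)/4}$. There are at most $m^k$ such permutations, so
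\[
1\le a_m\le\sum_{k=0}^m\bigl(m2^{-(m-2)/4}\bigr)^k\to1. \qedhere
\]
\end{proof}

The second lemma is the main step. Conditioning on one of the two graphs is a device used in \cite{cd}. Counting maps through the symmetries of an overlap is familiar from the problem of embedding a fixed graph; see \cite{alon, swz}, and \cite[Section 4]{univ} for the same count as below. The point here is that, by \eqref{first}, the number of these symmetries is uncorrelated with $I(A,B)$.

\begin{lmm}\label{pairlmm}
If $m=\min\{|A\cap C|,|B\cap D|\}$, then
\[
\ee\bigl(I(A,B)I(C,D)\bigr)\le\mu_n^2\,\frac{a_m}{\mu_m}.
\]
\end{lmm}
\begin{proof}
Exchanging the roles of the graphs if necessary, assume that $U:=B\cap D$ has $m$ elements. Condition on $\Gamma_1$ and $\Gamma_2[B]$. This determines $I(A,B)$ and $\Gamma_2[U]$.

A bijection $f:C\to D$ can be an isomorphism only if it maps $\Gamma_1[f^{-1}(U)]$ isomorphically onto $\Gamma_2[U]$. Choosing first the set $f^{-1}(U)$, then the values of $f$ on that set, and then the remaining values, we see that at most
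\[
\binom nm\aut(\Gamma_2[U])\,(n-m)! = \frac{n!}{m!}\aut(\Gamma_2[U])
\]
bijections have this property. Such a bijection is an isomorphism exactly when the edge indicators of the $\binom n2-\binom m2$ pairs contained in $D$ but not in $U$ take prescribed values. None of these pairs is contained in $B$, so their indicators are still independent fair bits. Therefore
\[
\ee\bigl(I(C,D)\mid\Gamma_1,\Gamma_2[B]\bigr)\le\frac{\mu_n}{\mu_m}\aut(\Gamma_2[U]).
\]
Multiply by $I(A,B)$ and take expectations. The lemma follows, because \eqref{first} gives $\ee(I(A,B)\aut(\Gamma_2[U]))=\mu_na_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
The upper bound is Markov's inequality. For the lower bound, choose $A,B,C,D$ independently and uniformly at random. Given $A$, each of its $\binom nm$ subsets of size $m$ lies in $C$ with probability $\binom nm/\binom Mm$. The same holds for $B$ and $D$, with $N$ in place of $M$. So the chance that both $|A\cap C|$ and $|B\cap D|$ are at least $m$ is at most $\binom nm^4/\bigl(\binom Mm\binom Nm\bigr)$. Dividing the bound of Lemma \ref{pairlmm} by $\mu_n^2$ and averaging over the four sets, we get
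\begin{equation}\label{second}
\frac{\ee(W^2)}{\lambda_n^2}\le\sum_{m=0}^n\binom nm^4\frac{a_m}{\lambda_m}.
\end{equation}
The terms $m=0$ and $m=n$ add up to $1+a_n/\lambda_n\le a_n(1+1/\lambda_n)$. For $0<m<n$, write
\[
\lambda_m2^{\binom m2}=\prod_{j=1}^m\frac{(M-j+1)(N-j+1)}{j}.
\]
The factors decrease with $j$, so their geometric mean $\lambda_m^{1/m}2^{(m-1)/2}$ decreases with $m$. Comparing $m$ with $n$ gives
\[
\frac1{\lambda_m}\le\lambda_n^{-m/n}\,2^{-m(n-m)/2}\le\Bigl(1+\frac1{\lambda_n}\Bigr)2^{-m(n-m)/2}.
\]
With $k=\min\{m,n-m\}$, we have $\binom nm\le n^k$ and $m(n-m)\ge kn/2$, and each $k$ comes from at most two values of $m$. Thus \eqref{second} yields
\begin{equation}\label{final}
\frac{\ee(W^2)}{\lambda_n^2}\le c_n\Bigl(1+\frac1{\lambda_n}\Bigr), \qquad c_n:=a_n+2K\sum_{k=1}^{n}\bigl(n^42^{-n/4}\bigr)^k.
\end{equation}
By Lemma \ref{autlmm}, $c_n\to1$. The Cauchy--Schwarz inequality gives $\pp(W>0)\ge\lambda_n^2/\ee(W^2)$, and the lower bound follows.
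\end{proof}

It remains to find where $\lambda_n$ passes from large to small.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $M=N$ and put $t:=4\log_2N$, so that
\[
x_N=t-2\log_2(t/e)+1, \qquad \ve_N=t^{-1/2}.
\]
Suppose that $|n-x_N|\le2$. Then $n=t+O(\log t)$, so Stirling's formula gives $\log_2n!=n\log_2(t/e)+O(\log t)$. Also $\binom Nn\sim N^n/n!$, because $n^2/N\to0$. Hence
\[
\log_2\lambda_n=\frac{nt}{2}-\log_2n!-\frac{n(n-1)}2+o(1)=\frac n2(x_N-n)+O(\log t).
\]
Now $n\ve_N\sim\sqrt t$, which dominates the error term. So $\lambda_n\to\infty$ for $n=\lfloor x_N-\ve_N\rfloor$, and $\lambda_n\to0$ for $n=\lfloor x_N+\ve_N\rfloor+1$. By Proposition \ref{mainprop},
\[
\pp\bigl(\lfloor x_N-\ve_N\rfloor\le L_N\le\lfloor x_N+\ve_N\rfloor\bigr)\to1.
\]
The two endpoints differ by at most one, since $\ve_N\le1/2$ for $N\ge2$.
\end{proof}

\begin{remark}\label{twopoint}
Both values are sometimes needed. Keep $M=N$, and for each $n$ take the least $N\ge n$ for which $\lambda_n\ge1/2$. Since $\lambda_n\le N^{2n}2^{-\binom n2}$, this $N$ grows exponentially with $n$. Passing from $N-1$ to $N$ multiplies $\lambda_n$ by $(N/(N-n))^2$, which tends to $1$, so $\lambda_n\to1/2$. Proposition \ref{mainprop} now gives
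\[
1/3-o(1)\le\pp(L_N\ge n)\le1/2+o(1).
\]
Along this sequence, no single value of $L_N$ has probability above $2/3+o(1)$.
\end{remark}

\section{Subgraph isomorphism}\label{sec3}
Pairs of independent random graphs serve as test cases for programs that search for induced subgraphs. McCreesh, Prosser, Solnon and Trimble \cite{mc} observed an abrupt transition in such tests, and Theorem \ref{thm2} explains it when both edge probabilities are $1/2$. Surya, Warnke and Zhu \cite{swz} treat all constant edge probabilities. They note that the uniform case was also settled independently by Alon, in connection with his work on universal graphs \cite{alon}.

In \cite{cd}, Theorem \ref{thm2} has a second moment calculation of its own. For us it is the case $M=n$ of Proposition \ref{mainprop}. Lenoir \cite{lenoir} makes the same reduction for hypergraphs.

\begin{proof}[Proof of Theorem \ref{thm2}]
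When $M=n$, we have $\pp(W>0)=P(n,N)$. If $|n-y_N|\le2$, then $n^2/N\to0$, and so
\[
\lambda_n=N(N-1)\cdots(N-n+1)\,2^{-\binom n2}\sim N^n2^{-\binom n2}=2^{n(y_N-n)/2}.
\]
Since $n\ve_N\to\infty$, this tends to infinity for $n=\lfloor y_N-\ve_N\rfloor$, and to zero for $n=\lfloor y_N+\ve_N\rfloor+1$. Now apply Proposition \ref{mainprop}.
\end{proof}

\section{Remarks and problems}\label{sec4}
The particular choice of $\ve_N$ played little part. The proof of Theorem \ref{thm1} works for any $\ve_N\le1/2$ with $\ve_N\log N/\log\log N\to\infty$, and the proof of Theorem \ref{thm2} for any $\ve_N\le1/2$ with $\ve_N\log N\to\infty$. Such refinements are known; see \cite{dky, swz}.

Proposition \ref{mainprop} puts no restriction on the relative sizes of $M$ and $N$. It depends, however, on the edge probabilities being $1/2$: otherwise the conditional expectation in \eqref{first} varies with the number of edges of $\Gamma_2[B]$. For some pairs of edge probabilities the first moment even predicts the wrong threshold \cite{swz}. Is there a version of \eqref{second} for subgraphs with a prescribed number of edges that gives the general theorem of \cite{swz} as quickly?

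Our argument gives no efficient way of finding the common subgraph. Gamarnik, R\'acz and Schoenbach \cite{grs} show that a greedy algorithm reaches $(2-o(1))\log_2N$ vertices, and that no online algorithm improves the constant $2$. Can some other polynomial time algorithm do better?

\end{document}
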